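\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\eps{\varepsilon}
\def\cV{\mathcal V}
\def\cO{\mathcal O}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\bF{\overline F}
\def\bS{\overline S}
\def\bR{\overline R}
\def\bU{\overline U}
\def\nd{\nabla_{\!\delta}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{STRINGS AND MEMBRANES AS LIMITS OF THREE-DIMENSIONAL ELASTODYNAMICS.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the motion of a nonlinearly elastic plate or rod of thickness $\delta$, kept in tension, when $\delta$ tends to $0$. The analysis rests on a decomposition of the deformations and on elementary velocities attached to it. For well-prepared data, and as long as the limit motion is smooth and taut, the three-dimensional motions converge with explicit rates. Depending on the size of the tension, the limit is the nonlinear membrane or string, F\"oppl's membrane or Kirchhoff's string, or the inextensible chain.
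\end{abstract}

\section{Introduction}

We study a thin plate or straight rod of thickness $\delta$ and stored energy $W$, in which a tension produces strains of order $\eps\in(0,1]$. Once the thickness is rescaled to one, and in the time scale of the transverse waves, the deformation $v$ solves
\begin{equation}\label{eq:3d}
v_{tt}=\frac1\eps\dv_\delta DW(\nd v)+f .
\end{equation}
When $\delta^2\ll\eps$ the resistance to bending is negligible, and the body is traditionally modeled as a membrane or a string. These models have been justified in statics. For the motion, we know of no derivation of any of them from three-dimensional nonlinear elasticity. We give such derivations, with error estimates, in the whole range $\delta^2\ll\eps\le1$.

For the extensible limits we adapt the decomposition used by Blanchard and Griso \cite{BG1,BG2} for rods and structures of rods. They write a deformation as an elementary deformation, which moves the centerline and rotates the cross sections, plus a warping controlled by the distance of the gradient to $SO(3)$. Near each junction they make the elementary deformation rigid. Our test fields resemble these elementary deformations. From the decomposition of the unknown $v$ we build an elementary velocity $\varphi$. It turns and contracts the actual cross sections of $v$ at the rates given by the limit motion, and it is brought to rest near the clamped boundary. The energy gives no useful bound on the stress $\eps^{-1}DW$ when $\eps$ is small. But the stress does no work on rotations, so its work on $\varphi$ can be estimated. Testing \eqref{eq:3d} with $\varphi$ then yields a Gronwall inequality. The coercivity comes from the tension, since bending no longer provides it.

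We obtain the following limits, for plates ($d=2$) and rods ($d=1$) made of an arbitrary, possibly anisotropic, material.
\begin{itemize}
\item For $\eps=1$, the limit is the nonlinear membrane or string
$$V_{tt}=\dv DW_0(\nabla V)+f,$$
where $W_0$ is the minimum of $W$ over the transverse columns. The error in the energy norm is of order $\delta^{1/2}$ (Theorem \ref{thm:A}). For plates we also treat energies which are infinite when $\det\nabla v\le0$ (Theorem \ref{thm:D}).
\item For $\delta^2\ll\eps\ll1$ and deflections $\sqrt\eps\,w$, the limit is
$$w_{tt}=\dv(\nabla w\,\sigma)+f_0,\qquad \dv\sigma=0,\qquad \sigma=\C\big(e(u)+\tfrac12\nabla w^T\nabla w\big).$$
This is F\"oppl's membrane if $d=2$ and Kirchhoff's nonlocal string if $d=1$ (Theorem \ref{thm:B}). Smaller deflections give the linear wave equation (Remark \ref{rem:lin}). For plates the energy per unit volume is $\eps^2=\delta^\beta$, and the first two results cover all of $0\le\beta<4$.
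\item For $\delta^2\ll\eps\ll1$ and large motions of a rod with a free end, the limit is the chain
$$V_{tt}=(\lambda V_s)_s+f,\qquad |V_s|=1$$
(Theorem \ref{thm:C}). With $\eps=\delta^{2\kappa-2}$, this is the dynamic counterpart of the regime $1<\kappa<2$ of \cite{BG2}. We cover this whole range if the other end is pinned, and $1<\kappa<3/2$ if it is clamped.
\end{itemize}

All these results assume a smooth limit motion in tension and initial data close to it; such data are constructed in the appendix. Shocks, slack regions and wrinkles are not treated. Global existence for \eqref{eq:3d} is an open problem, so the theorems are stated for every weak solution satisfying the energy inequality. We also allow an artificial viscosity $\nu\ge0$, and all constants are independent of $\nu$. When $DW$ is Lipschitz, a unique global solution exists for every $\nu>0$, however small.

For the classical theories of strings and membranes we refer to \cite{Ant}. Their static versions are derived in \cite{ABP} for strings, in \cite{LDR} for membranes, in \cite{CMM} for F\"oppl's theory and in \cite{BG2} for inextensible structures. The closest dynamic results are those of Abels, Mora and M\"uller \cite{AMM1,AMM2} for plates, extended to shells in \cite{QY} and to rods in \cite{AA1,AA2,CS}. They all concern energies $O(\delta^4)$ per unit volume and deflections $O(\delta)$, and they lead to von K\'arm\'an or linear bending equations. The chain as a stiff limit of a one-dimensional string is discussed in \cite{DG}. The relative energy method is due to Dafermos \cite{Daf} and DiPerna \cite{DiP}. Its combination with quasiconvexity through a G\aa rding inequality is due to Koumatos and Spirito \cite{KS}. The symmetry of $DW(F)F^T$ is exploited for equilibria of rods in \cite{MM}. The spatial weak form in Section \ref{sec:phys} is the dynamic version of Ball's condition \cite{Ball}, which was applied to plates in \cite{MS}.

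Section \ref{sec:geo} fixes the geometry and Section \ref{sec:dec} gives the decomposition. The motions and their relative energy are introduced in Section \ref{sec:el}, and Section \ref{sec:korn} contains the Korn's type inequalities. Extensible limits are treated in Section \ref{sec:ext}, the chain in Section \ref{sec:chain}, and singular energies in Section \ref{sec:phys}. The appendix deals with viscous motions and initial data.

\section{Geometry and notations.}\label{sec:geo}

Let $d\in\{1,2\}$. We write $\R^3=\R^d\oplus\R^{3-d}$ and $\xi=\xi_\parallel+\xi_\perp$ accordingly. A $3\times3$ matrix is written $F=(F_\parallel\,|\,F_\perp)$, where $F_\parallel$ consists of its first $d$ columns. The scalar product of matrices is $F:G$.

If $d=1$, then $\omega=(0,L)$ and $B\subset\R^2$ is a bounded Lipschitz domain of area one with centroid $0$. If $d=2$, then $\omega\subset\R^2$ is a bounded smooth domain and $B=(-\frac12,\frac12)$. The body occupies $\omega\times\delta B$. We work on $\Omega=\omega\times B$, with running point $(s,y)$, and we set
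$$\nd v=\big(\nabla_sv\,|\,\delta^{-1}\nabla_yv\big).$$
The norm and scalar product of $L^2(\Omega)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The norm of $L^2(B)$ at a fixed $s$ is $|\cdot|_B$. Functions of $s$ alone are also regarded as functions on $\Omega$, and their gradient is written $\nabla$.

The time interval $[0,T]$ is fixed, and smooth means smooth on $[0,T]\times\overline\omega$. The positive constants $c$, $C$, and those implied by $O(\cdot)$, may depend on $W$, $\Omega$, $T$ and the limit motion. They never depend on $\delta$, $\eps$, $\nu$ or the three-dimensional motion.

The limit motion $V(t,s)$ is independent of $t$ on a supported part $\gamma$ of $\partial\omega$. The body is \emph{clamped} on $\gamma$ if
$$v(t,s,y)=V(t,s)+\delta y\qquad\text{on }\gamma\times B,$$
and \emph{pinned} if only $\int_Bv\,dy=V$ on $\gamma$. The rest of its boundary is free of traction. We denote by $\cH$ the space of fields in $H^1(\Omega;\R^3)$ that satisfy the corresponding homogeneous condition.

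\section{A decomposition theorem.}\label{sec:dec}

To $v\in H^1(\Omega;\R^3)$ we associate its mean, its section field and its first moment:
\begin{equation}\label{eq:VzZ}
\cV=\int_Bv\,dy,\qquad z=\frac{v-\cV}{\delta},\qquad Z=\Big(\int_Bz\otimes y\,dy\Big)\Big(\int_By\otimes y\,dy\Big)^{-1}.
\end{equation}
Thus $(\nd v)_\perp=\nabla_yz$. These three fields are linear in $v$, so they inherit its regularity in time. For a matrix $\bF$ with positive determinant we set
$$\cO(\bF)=\{Q\bF\;;\;Q\in SO(3),\ Q\bF_\parallel=\bF_\parallel\}.$$
If $d=2$ this set is $\{\bF\}$. If $d=1$ it is a circle, described by turning the cross section about the centerline. A string has no resistance to this twist, and we shall never control it.

We use the rigidity theorem of \cite{FJM1} in dimension two. If $U\subset\R^2$ is a bounded Lipschitz domain and $\zeta\in H^1(U;\R^2)$, there is $Q\in SO(2)$ with
$$\|\nabla\zeta-Q\|_{L^2(U)}\le C\|\dist(\nabla\zeta,SO(2))\|_{L^2(U)}.$$
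The constant is uniform over uniformly bi-Lipschitz images of a fixed domain \cite{FJM2}.

The next result is a version of the decomposition of \cite{BG1,BG2} in which the tangent directions are prescribed and the sections are strained.

\begin{theorem}\label{thm:dec}
Let $\bF(s)$ be a matrix field with $\det\bF>0$ and $|\bF|+|\bF^{-1}|\le M$, and let $v\in H^1(\Omega;\R^3)$. For a.e.\ $s$ there is $G\in\cO(\bF(s))$ such that, if we write $v=\cV+\delta Gy+\overline v$, then
\begin{equation}\label{eq:dec}
|\nd v-G|_B+\frac1\delta|\overline v|_B+|Z-G_\perp|+\delta|\nabla_sz|_B+\delta|\nabla Z|\le C\big|\dist(\nd v,\cO(\bF))\big|_B .
\end{equation}
The constant depends only on $B$ and $M$.
\end{theorem}

\begin{proof}
{\it Step 1. Choice of $G$.} If $d=2$, take $G=\bF$. If $d=1$, let $\tau$ be the unit vector along $\bF e_1$ and $\pi$ the orthogonal projection onto $\tau^\perp$. All elements of $\cO(\bF)$ have the same first column and the same row $\tau^T\bF_\perp$. So these entries of $\nd v-G$ are bounded by $\dist(\nd v,\cO(\bF))$ for any $G\in\cO(\bF)$.

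The map $b=\pi\bF_\perp:\R^2\to\tau^\perp$ is invertible, with bounds depending on $M$, and $\pi(Q\bF)_\perp=Qb$ for every rotation $Q$ about $\tau$. The field $\zeta=\pi z(s,b^{-1}\cdot)$ on $bB\subset\tau^\perp$ therefore satisfies
$$\dist(\nabla\zeta,SO(2))\le C\dist(\nd v,\cO(\bF)).$$
The rigidity theorem gives a rotation $Q$ about $\tau$ such that $G=Q\bF$ satisfies the bound on $|\nd v-G|_B$.

{\it Step 2. The other terms.} The field $\overline v/\delta=z-Gy$ has zero mean on $B$ and gradient $\nabla_yz-G_\perp$. The Poincar\'e inequality bounds it, and with it $Z-G_\perp$. Finally, $\delta\nabla_sz$ is $\nabla_sv-\bF_\parallel$ minus its mean on $B$, and $\nabla Z$ is a first moment of $\nabla_sz$.
\end{proof}

\section{Elastic body.}\label{sec:el}

\subsection{The energy and the motions.}
Throughout the paper we assume
\begin{equation}\label{W1}
\begin{gathered}
W(QF)=W(F)\quad\text{for } Q\in SO(3),\qquad W(I)=0,\\
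W(F)\ge c\dist^2(F,SO(3)),\qquad W\text{ is smooth near }SO(3).
\end{gathered}
\end{equation}
Except in Section \ref{sec:phys}, we also assume
\begin{equation}\label{W2}
W\in C^1(\R^{3\times3})\quad\text{and}\quad DW\text{ is Lipschitz.}
\end{equation}
Then $W(F)+|DW(F)|^2\le C\dist^2(F,SO(3))$. Frame indifference gives $DW(QF)=Q\,DW(F)$ and
\begin{equation}\label{eq:skew}
DW(F):AF=0\qquad\text{for every skew matrix }A.
\end{equation}

The density is one, the physical time is $t/\sqrt\eps$ and the physical body force is $\eps f$, with $f=f(t,s)$ smooth. We add a term $\nu\dv_\delta\nd v_t$ to the right-hand side of \eqref{eq:3d}, where $0\le\nu\le1$. We write
$$F=\nd v,\qquad S=\frac1\eps DW(F),\qquad \mathcal K=\frac12\|v_t\|^2+\frac1\eps\int_\Omega W(F).$$
Let $v_0\in H^1(\Omega;\R^3)$ satisfy the boundary condition and let $v_1\in L^2(\Omega;\R^3)$. At $t=0$, every quantity is evaluated with $v=v_0$ and $v_t=v_1$. A \emph{test field} is an element of $L^\infty(0,T;\cH)\cap W^{1,\infty}(0,T;L^2)$.

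\begin{definition}\label{def:motion}
A \emph{motion} is a field $v$ such that $v(0)=v_0$, $v-v_0$ is a test field, $\nu\nd v_t\in L^2((0,T)\times\Omega)$, and for a.e.\ $t$
\begin{equation}\label{eq:en}
\mathcal K(t)+\nu\int_0^t\|\nd v_t\|^2\le\mathcal K(0)+\int_0^t\langle f,v_t\rangle .
\end{equation}
Moreover, for every test field $\varphi$ and a.e.\ $t$,
\begin{equation}\label{eq:mom}
\langle v_t,\varphi\rangle\Big|_0^t=\int_0^t\Big(\langle v_t,\varphi_t\rangle+\langle f,\varphi\rangle-\langle S+\nu\nd v_t,\nd\varphi\rangle\Big).
\end{equation}
\end{definition}

For $\nu=0$ these are the weak solutions with energy inequality of the kind considered in \cite{AMM1}. For $\nu>0$ they exist by Lemma \ref{lem:visc}.

\subsection{The relative energy.}
Let $N(t,s)$ be a smooth field of $3\times d$ matrices which vanishes on $\partial\omega\setminus\gamma$. Let $h(t)$ be a primitive of $\int_\omega N:\nabla V_t$. We set
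$$\bS=(N\,|\,0),\qquad r=V_{tt}-\dv N-f,\qquad X=\cV-V .$$

\begin{lemma}\label{lem:rel}
Let $v$ be a motion and $\varphi$ a test field. The relative energy
$$\cE=\frac12\|v_t-\varphi\|^2+\frac1\eps\int_\Omega W(F)-h-\int_\omega N:\nabla X$$
satisfies, for a.e.\ $t$,
\begin{equation}\label{eq:rel}
\cE(t)\le\cE(0)+\int_0^t\Big(\langle V_{tt}-\varphi_t-r,\,v_t-\varphi\rangle+\mathcal W(\varphi)+\frac\nu4\|\nd\varphi\|^2\Big),
\end{equation}
where
$$\mathcal W(\varphi)=\langle S-\bS,\nd\varphi\rangle-\int_\omega N_t:\nabla X .$$
\end{lemma}

\begin{proof}
Subtract \eqref{eq:mom} from \eqref{eq:en} and add the variation of $\frac12\|\varphi\|^2$. The increment of $\frac12\|v_t-\varphi\|^2+\eps^{-1}\int W(F)$ is then at most the time integral of
$$\langle f-\varphi_t,v_t-\varphi\rangle+\langle S,\nd\varphi\rangle+\frac\nu4\|\nd\varphi\|^2 .$$
Since $X=0$ on $\gamma$, we have $-\int_\omega N:\nabla X=\langle\dv N,v-V\rangle$. The time derivative of this term is
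$$-\int_\omega N_t:\nabla X+\langle\dv N,v_t-\varphi\rangle+\langle\dv N,\varphi-V_t\rangle .$$
An integration by parts shows that the last bracket equals $h'-\langle\bS,\nd\varphi\rangle$. Adding, and using $f+\dv N=V_{tt}-r$, we get \eqref{eq:rel}.
\end{proof}

\section{Korn's type inequalities for a taut body.}\label{sec:korn}

Let $\bF$ be a matrix with $\det\bF>0$ and $DW(\bF)_\perp=0$. By \eqref{eq:skew} the matrix $\bF^{-1}DW(\bF)$ is symmetric. Hence
\begin{equation}\label{eq:Sigma}
DW(\bF)=\eps\,(N\,|\,0),\qquad N=\bF_\parallel\Sigma,
\end{equation}
for a symmetric $d\times d$ matrix $\Sigma$, the tension. It follows that $W$ and $DW$ are constant on $\cO(\bF)$. We define
\begin{align*}
H(F)&=\frac1\eps\big(W(F)-W(\bF)\big)-N:(F_\parallel-\bF_\parallel),\\
m(F)&=\frac1{\eps^2}\dist^2(F,SO(3)\bF)+\frac1\eps\dist^2(F,\cO(\bF)).
\end{align*}
The first term of $m$ measures the error on the strain and the second the error on the rotation.

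\subsection{Small strains.}

\begin{lemma}\label{lem:coer}
Let $M\ge1$. Assume $\dist(\bF,SO(3))\le M\eps$ and $M^{-1}I\le\Sigma\le MI$. If $\eps$ is small enough in terms of $M$ and $W$, then
$$c\,\eps\,m(F)\le H(F)\le C\eps\,m(F)\qquad\text{for all }F.$$
The lower bound uses only \eqref{W1}.
\end{lemma}

\begin{proof}
By \eqref{W1}, there is $\vartheta>0$ such that $W$ is smooth and uniformly convex on the symmetric matrices $U$ with $|U-I|\le\vartheta$.

{\it Step 1. The case $\dist(F,SO(3))\le\vartheta$.} Write the polar decompositions $F=RU$ and $\bF=R_0U_0$. Put $P=RR_0^T$ and $p=|(I-P)\bF_\parallel|=|(I-P^T)\bF_\parallel|$. Then
$$\eps H(F)=\big[W(U)-W(U_0)-DW(U_0):(U-U_0)\big]+DW(\bF):(I-P)\big(\bF+R_0(U-U_0)\big).$$
The bracket is comparable to $|U-U_0|^2$. By \eqref{eq:Sigma},
\begin{gather*}
DW(\bF):(I-P)\bF=\frac\eps2\big|(I-P)\bF_\parallel\Sigma^{1/2}\big|^2,\\
\big|DW(\bF):(I-P)R_0(U-U_0)\big|\le C\eps\,p\,|U-U_0| .
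\end{gather*}
So, for small $\eps$, the quantity $\eps H(F)$ is comparable to $|U-U_0|^2+\eps p^2$.

We have $|F-P\bF|=|U-U_0|$. The map $F\mapsto U$ is Lipschitz near $SO(3)$ and invariant under left rotations. Hence $|U-U_0|$ is comparable to $\dist(F,SO(3)\bF)$. The rotation $P$ lies within $Cp$ of a rotation that fixes $\bF_\parallel$, so
$$\dist(F,\cO(\bF))\le|U-U_0|+Cp .$$
Conversely, $p\le|F_\parallel-\bF_\parallel|+|U-U_0|\le\dist(F,\cO(\bF))+|U-U_0|$. Both bounds follow.

{\it Step 2. The case $D=\dist(F,SO(3))>\vartheta$.} Here $|\eps H(F)-W(F)|\le C\eps D^2$, and $\eps^2m(F)$ is comparable to $D^2$. We conclude by \eqref{W1} for the lower bound and by \eqref{W2} for the upper bound.
\end{proof}

\subsection{Finite strains.}
Now let $\eps=1$. Let $\bF(t,s)$ be a smooth field with $\det\bF>0$ and $DW(\bF)_\perp=0$, and assume that $W$ is smooth near its range. Then $m(F)$ is comparable to $\dist^2(F,\cO(\bF))$, and \eqref{W2} gives $|H|\le Cm$.

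\begin{definition}\label{def:stable}
The field $\bF$ is \emph{stable} if there is $c>0$ such that, at every $(t,s)$,
\begin{itemize}
\item for $d=1$: \ $H(F)\ge c\dist^2(F,\cO(\bF))$ for all $F$;
\item for $d=2$: for all $\psi\in H^1_0((0,1)^2;\R^3)$ and $\beta\in L^2((0,1)^2;\R^3)$,
$$\int_{(0,1)^2}H\big(\bF+(\nabla\psi\,|\,\beta)\big)\ge c\int_{(0,1)^2}\big(|\nabla\psi|^2+|\beta|^2\big).$$
\end{itemize}
\end{definition}

Let $W_0(F_\parallel)=\min_{F_\perp}W(F_\parallel|F_\perp)$. Stability implies $W_0(\bF_\parallel)=W(\bF)$ and $N=DW_0(\bF_\parallel)$. It is a strict form of the condition that $W_0$ agrees at $\bF_\parallel$ with its convex envelope ($d=1$) or its quasiconvex envelope ($d=2$). These envelopes are the static limit energies of \cite{ABP,LDR}.

Lemma \ref{lem:coer}, applied with a fixed small $\eps$, shows that $\bF$ is stable whenever the strain is below a fixed threshold and the principal tensions are positive and comparable to the strain.

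\begin{lemma}\label{lem:gard}
Let $d=2$ and let $\bF$ be stable, with $\bF_\parallel=\nabla V$. Every $v\in H^1(\Omega;\R^3)$ clamped on $\partial\omega$ satisfies
$$c\|\nd v-\bF\|^2\le\int_\Omega H(\nd v)+C\big(\|v-V\|^2+\delta^2\big).$$
\end{lemma}

\begin{proof}
Fix $t$ and write $H_s(K)$ for the value of $H$ at $\bF(s)+K$. We have
$$\partial_{s_i}H_s(K)=\big(DW(\bF+K)-DW(\bF)-D^2W(\bF)K\big):\partial_{s_i}\bF=O(|K|^2),$$
so $|H_s(K)-H_{s'}(K)|\le C|s-s'||K|^2$.

For a.e.\ $y$, the field $\psi=v(\cdot,y)-V-\delta y$ belongs to $H^1_0(\omega;\R^3)$, and $K=\nd v(\cdot,y)-\bF$ has the form $(\nabla\psi|\beta)$. Extend $\psi$ and $\beta$ by zero. Tile the plane by squares $q$ of side $\ell$. In each of them take a cutoff $\chi\in C_c^\infty(q)$, with $0\le\chi\le1$ and $|\nabla\chi|\le C/(\kappa\ell)$, which equals $1$ outside a margin $q'$ of area $\kappa\ell^2$.

If $q$ meets $\omega$, freeze $s$ at a point of $q\cap\omega$ and apply Definition \ref{def:stable} to $(\chi\psi,\beta)$ on $q$. The matrix $(\nabla(\chi\psi)|\beta)$ equals $K$ outside $q'$, and it is bounded by $C|K|+C|\psi|/(\kappa\ell)$. Therefore
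$$\int_{q\cap\omega}H_s(K)\,ds\ge(c-C\ell)\int_q|K|^2-C\int_{q'}|K|^2-\frac C{\kappa^2\ell^2}\int_q|\psi|^2 .$$
Sum over $q$ and average over the translations of the tiling. The margins then contribute $C\kappa\int_\omega|K|^2$. Choose $\ell$ and $\kappa$ small, and integrate in $y$.
\end{proof}

\section{Asymptotic behavior of extensible membranes and strings.}\label{sec:ext}

In this section the body is clamped on $\gamma=\partial\omega$. Given a limit motion $V$ and a field $\bF$ with $\bF_\parallel=\nabla V$, we measure the error by
\begin{equation}\label{eq:D}
\cD=\frac1\eps\|v_t-V_t\|^2+\int_\Omega m(\nd v).
\end{equation}
We set $\eta=\delta/\sqrt\eps$. This is the width of the layer in which the body bends to meet the clamp. Lemma \ref{lem:data} gives initial data with $\cD(0)\le C\eta$ for both theorems below.

\subsection{Case $\eps=1$.}

\begin{theorem}\label{thm:A}
Let $V$ be smooth and independent of $t$ on $\partial\omega$. Let $\bF$ be a stable field with $\bF_\parallel=\nabla V$, and assume
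\begin{equation}\label{eq:membrane}
V_{tt}=\dv N+f,\qquad N=DW_0(\nabla V).
\end{equation}
If $\delta$ is small enough, every motion satisfies, for a.e.\ $t\in(0,T)$,
$$\cD(t)\le C\big(\cD(0)+\delta+\nu\big).$$
In particular, the same bound holds for $\|v_t-V_t\|^2+\|\nabla_sv-\nabla V\|^2+\|S-(N|0)\|^2$.
\end{theorem}

For the local existence of smooth solutions of systems like \eqref{eq:membrane}, see \cite{DH}.

\subsection{Case $\delta^2\ll\eps\ll1$.}\label{sub:foppl}
For a symmetric $d\times d$ matrix $E'$, let $\C E':E'$ be the minimum of $D^2W(I)E:E$ over the symmetric $3\times3$ matrices $E$ whose upper left block is $E'$. Let $u$ and $w$ be smooth, with values in $\R^d$ and $\R^{3-d}$, and assume
\begin{equation}\label{eq:foppl}
\begin{gathered}
w_{tt}=\dv(\nabla w\,\sigma)+f_0,\qquad\dv\sigma=0,\qquad\sigma=\C\big(e(u)+\tfrac12\nabla w^T\nabla w\big),\\
w=0\ \text{ and }\ u_t=0\ \text{ on }\partial\omega .
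\end{gathered}
\end{equation}
Here $e(u)$ is the symmetric gradient and $f_0$ takes its values in $\R^{3-d}$. If $d=1$, then $\C$ is the Young's modulus and \eqref{eq:foppl} is Kirchhoff's equation
$$w_{tt}=\frac\C L\Big(u(L)-u(0)+\frac12\int_0^L|w_s|^2\,ds\Big)w_{ss}+f_0 .$$
We put
$$V=s+\eps u+\sqrt\eps\,w,\qquad f=\sqrt\eps\,f_0,\qquad E'=\tfrac12(\nabla V^T\nabla V-I).$$

Let us construct $\bF$. Near $SO(3)$ we have $W(F)=\widetilde W(\frac12(F^TF-I))$, where $\widetilde W$ is smooth and uniformly convex near $0$. Let $E$ minimize $\widetilde W$, near $0$, among the symmetric matrices with upper left block $E'$. By the implicit function theorem $E$ is a smooth function of $E'$. Only the upper left block of $D\widetilde W(E)$ is nonzero, and it equals $\C E'+O(|E'|^2)$.

Let $\bU$ be the upper triangular matrix with positive diagonal such that $\bU^T\bU=I+2E$. Let $\bR$ be the rotation obtained from $(\nabla V|I_\perp)$ by the Gram--Schmidt process. We set $\bF=\bR\,\bU$. Then $\bF_\parallel=\nabla V$, and \eqref{eq:Sigma} holds. Since $E'=\eps(e(u)+\frac12\nabla w^T\nabla w)+O(\eps^2)$ together with its derivatives, we have $\Sigma=\sigma+O(\eps)$ in $C^1$. By \eqref{eq:foppl},
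\begin{equation}\label{eq:res}
r=V_{tt}-\dv(\nabla V\,\Sigma)-f=O(\eps).
\end{equation}

\begin{theorem}\label{thm:B}
Assume that $\sigma$ is positive definite on $[0,T]\times\overline\omega$. If $\eps$ and $\delta/\sqrt\eps$ are small enough, every motion satisfies, for a.e.\ $t\in(0,T)$,
$$\cD(t)\le C\Big(\cD(0)+\frac\delta{\sqrt\eps}+\eps+\nu\Big).$$
In particular, with $\sigma$ completed by zeros, the same bound holds for
$$\Big\|\frac{\cV_\perp}{\sqrt\eps}-w\Big\|^2_{H^1(\omega)}+\Big\|\frac{\partial_t\cV_\perp}{\sqrt\eps}-w_t\Big\|^2_{L^2(\omega)}+\|S-\sigma\|^2 .$$
\end{theorem}

For $d=1$, Kirchhoff's equation has global solutions for analytic data \cite{Ber}, so $T$ may be arbitrary. For $d=2$ we do not study the Cauchy problem for \eqref{eq:foppl}. Examples are easy to produce. If the boundary values of $u$ stretch the membrane, every small smooth $w$ that vanishes on $\partial\omega$ determines $u$ and a positive $\sigma$, and it solves \eqref{eq:foppl} for a suitable $f_0$.

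\subsection{Proof of Theorems \ref{thm:A} and \ref{thm:B}.}
We prove the two theorems together, with $\eps=1$ and $r=0$ in the first.

\medskip\noindent{\it Step 1. The limit motion.}
In both cases $\bF=\bR\,\bU$, where $\bR$ is a rotation and $\bU$ is upper triangular with bounded inverse. Moreover $N$ is bounded and, in $C^2([0,T]\times\overline\omega)$,
\begin{equation}\label{eq:sizes}
\bR-I=O(\sqrt\eps),\qquad (V_t)_\perp=O(\sqrt\eps),\qquad\bU-I=O(\eps),\qquad (V_t)_\parallel=O(\eps).
\end{equation}
Put $A=\bR_t\bR^T$ and $\Lambda=\eps^{-1}\bU^{-1}\bU_t$. The matrix $A$ is skew, and in $C^1$ we have $A=O(\sqrt\eps)$ and $\Lambda=O(1)$.

Any $G\in\cO(\bF(t,s))$ has the form $\bR Q_0\bU$, where the rotation $Q_0$ fixes $\R^d$ pointwise. The curve $t'\mapsto\bR(t')Q_0\bU(t')$ remains in $\cO(\bF(t'))$, and its derivative at $t$ is
$$\dot G=AG+\eps G\Lambda .$$
Along this curve the first $d$ columns are $\nabla V$, and $DW=\eps\bS$. Hence
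\begin{equation}\label{eq:Gdot}
\dot G_\parallel=\nabla V_t,\qquad D^2W(G)\dot G=\eps\bS_t .
\end{equation}

In Steps 2 to 4 we fix $(t,s)$, take $G$ from Theorem \ref{thm:dec}, and write
$$K=F-G,\qquad\mu^2=\int_Bm(F)\,dy .$$
Thus $\int_\omega\mu^2\le\cD$. The matrix $G$ enters only the estimates, never the test field, so no regularity of $G$ in $(t,s)$ is needed. By \eqref{eq:dec},
\begin{equation}\label{eq:K}
|K|_B+|Z-G_\perp|+\delta|\nabla_sz|_B+\delta|\nabla Z|\le C\sqrt\eps\,\mu,\qquad|z|_B+|Z|\le C(1+\mu).
\end{equation}

\medskip\noindent{\it Step 2. The work of the stress on $\dot G$.}
At a given point, let $Q$ be a rotation with $|F-QG|=\dist(F,SO(3)\bF)$. Then
$$|S-Q\bS|\le C\eps^{-1}|F-QG|,\qquad|Q\bS-\bS|\le C\big(|F-QG|+|K|\big).$$
Consequently
\begin{equation}\label{eq:S}
|S-\bS|_B\le C\mu .
\end{equation}
Let $\mathcal R=DW(F)-DW(G)-D^2W(G)K$. Since $W$ is smooth near $G$ and $DW$ is Lipschitz, $|\mathcal R|\le C|K|^2$. By \eqref{eq:Gdot},
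$$(S-\bS):\dot G-\bS_t:K=\frac1\eps\,\mathcal R:AG+\mathcal R:G\Lambda .$$
The bound on $\mathcal R$ suffices for the last term but not for the one before, where we use frame indifference. Identity \eqref{eq:skew} at $F$, at $G$, and differentiated at $G$ in the direction $K$, gives
$$DW(F):AG=-DW(F):AK,\qquad DW(G):AG=0,\qquad D^2W(G)K:AG=-DW(G):AK .$$
So $\eps^{-1}\mathcal R:AG=-(S-\bS):AK$. We also have $\int_B\bS_t:K\,dy=N_t:\nabla X$. With \eqref{eq:K} and \eqref{eq:S} we obtain
\begin{equation}\label{eq:work0}
\Big|\int_B(S-\bS):\dot G\,dy-N_t:\nabla X\Big|\le C\eps\mu^2 .
\end{equation}

\medskip\noindent{\it Step 3. The elementary velocity.}
With the fields \eqref{eq:VzZ} of $v$, we define
\begin{equation}\label{eq:phi0}
\varphi^0=V_t+\delta Az+\delta\eps\,(\nabla V\,|\,Z)\Lambda y .
\end{equation}
The second term rotates the sections of $v$. The third strains them in their own frame, whatever their twist. Using \eqref{eq:Gdot} we compute
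\begin{align*}
(\nd\varphi^0-\dot G)_\parallel&=\delta A\nabla_sz+\delta(\nabla A)z+\delta\eps\nabla\big((\nabla V|Z)\Lambda\big)y,\\
(\nd\varphi^0-\dot G)_\perp&=AK_\perp+\eps\,(0\,|\,Z-G_\perp)\Lambda_\perp .
\end{align*}
Since $\delta\sqrt\eps=\eps\eta$, the estimates \eqref{eq:K} give
\begin{equation}\label{eq:gradphi0}
|\nd\varphi^0-\dot G|_B\le C\eps(\mu+\eta).
\end{equation}
Combining this with \eqref{eq:S} and \eqref{eq:work0}, and integrating in $s$, we get
\begin{equation}\label{eq:work1}
|\mathcal W(\varphi^0)|\le C\eps(\cD+\eta^2).
\end{equation}

\medskip\noindent{\it Step 4. Matching with the clamp.}
Let $\omega_\eta=\{s\in\omega;\ \dist(s,\partial\omega)<\eta\}$. Choose a smooth $\theta:\omega\to[0,1]$ which vanishes near $\partial\omega$, equals $1$ outside $\omega_\eta$, and satisfies $\eta|\nabla\theta|+\eta^2|\nabla^2\theta|\le C$.

The field $\theta\varphi^0$ alone would shear the layer at a rate $\sqrt\eps$, which is too large. We turn this shear into a rotation by setting
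$$A^\flat=(V_t)_\perp\otimes\nabla\theta-\nabla\theta\otimes(V_t)_\perp,\qquad\varphi=\theta\varphi^0+\delta A^\flat z .$$
This is a test field. Since $V_t$ and $V_{tt}$ vanish on $\partial\omega$, the bounds \eqref{eq:sizes} give, in $\omega_\eta$,
\begin{equation}\label{eq:flat}
\begin{gathered}
|V_t|+|V_{tt}|\le C\sqrt\eps\,\eta,\qquad|A^\flat|+|A^\flat_t|+\eta|\nabla A^\flat|\le C\sqrt\eps,\\
V_t\otimes\nabla\theta=A^\flat\nabla V+O(\eps).
\end{gathered}
\end{equation}
Recall that $\delta\sqrt\eps/\eta=\eps$. For $s\in\omega_\eta$, up to errors bounded by $C\eps(1+\mu)$ in $L^2(B)$,
\begin{itemize}
\item $\nd\varphi^0$ equals $AG$, by \eqref{eq:gradphi0};
\item $\varphi^0\otimes\nabla\theta$ equals $A^\flat G_\parallel$, by \eqref{eq:K} and \eqref{eq:flat};
\item $\nd(\delta A^\flat z)$ equals $(0\,|\,A^\flat G_\perp)$, by the same estimates.
\end{itemize}
So the skew matrix $A^\sharp=(\theta-1)A+A^\flat$, which is $O(\sqrt\eps)$, satisfies
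\begin{equation}\label{eq:sharp}
|\nd(\varphi-\varphi^0)-A^\sharp G|_B\le C\eps(1+\mu).
\end{equation}
By \eqref{eq:skew} we have $(S-\bS):A^\sharp G=-S:A^\sharp K$, and $|S|_B\le C(1+\mu)$. Therefore
$$\Big|\int_B(S-\bS):\nd(\varphi-\varphi^0)\,dy\Big|\le C\eps(1+\mu^2)\qquad\text{in }\omega_\eta .$$
Outside $\omega_\eta$ we have $\varphi=\varphi^0$. Since $|\omega_\eta|\le C\eta$, the estimates \eqref{eq:gradphi0}, \eqref{eq:work1} and \eqref{eq:sharp} yield
\begin{equation}\label{eq:work2}
|\mathcal W(\varphi)|\le C\eps(\cD+\eta),\qquad\|\nd\varphi\|^2\le C\eps(1+\cD).
\end{equation}

\medskip\noindent{\it Step 5. Conclusion.}
We have
$$\varphi-V_t=(\theta-1)V_t+\delta(\theta A+A^\flat)z+\delta\eps\theta(\nabla V|Z)\Lambda y .$$
The fields $\delta z_t$ and $\delta Z_t$ are bounded in $L^2$ by $C\|v_t-V_t\|$, because $V_t$ does not depend on $y$. With \eqref{eq:K} and \eqref{eq:flat} this gives
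\begin{equation}\label{eq:kin}
\|\varphi-V_t\|^2\le C\eps(\eta+\delta^2\cD),\qquad\|\varphi_t-V_{tt}\|^2\le C\eps(\cD+\eta).
\end{equation}
Apply Lemma \ref{lem:rel} with $h=\eps^{-1}\int_\omega W(\bF)$, so that $\cE=\frac12\|v_t-\varphi\|^2+\int_\Omega H(F)$. By \eqref{eq:work2}, \eqref{eq:kin} and the upper bound on $H$,
$$\cE(t)\le C\eps\big(\cD(0)+\eta+\nu\big)+C\int_0^t\big(\eps\cD+\|r\|^2\big).$$

In Theorem \ref{thm:B}, Lemma \ref{lem:coer} and \eqref{eq:kin} give $c\eps\cD\le\cE+C\eps\eta$ for small $\delta$. The same holds in Theorem \ref{thm:A} with $d=1$, by Definition \ref{def:stable}. In Theorem \ref{thm:A} with $d=2$, Lemma \ref{lem:gard} gives this inequality with the additional term $C\|v-V\|^2$ on the right. The Poincar\'e inequality at $t=0$ and an integration in time show that
$$\|v-V\|^2(t)\le C\Big(\cD(0)+\delta^2+\int_0^t\cD\Big).$$
In all cases, Gronwall's lemma gives
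\begin{equation}\label{eq:final}
\cD(t)\le C\Big(\cD(0)+\eta+\nu+\frac1\eps\int_0^T\|r\|^2\Big).
\end{equation}
In view of \eqref{eq:res}, this proves both estimates on $\cD$. The remaining assertions follow from $\|\nabla_sv-\nabla V\|^2\le\eps\cD$, the Poincar\'e inequality and \eqref{eq:S}, together with $\bS=\sigma+O(\sqrt\eps)$ in Theorem \ref{thm:B}. \qed

\begin{remark}[The linear wave equation]\label{rem:lin}
Let $\sigma^0=\C e(u^0)$ be smooth, independent of $t$, positive definite and divergence free. Let $w$ be a smooth solution of
$$w_{tt}=\dv(\nabla w\,\sigma^0)+f_0,\qquad w=0\ \text{ on }\partial\omega .$$
Let $u^1$ vanish on $\partial\omega$ and solve $\dv\C(e(u^1)+\frac12\nabla w^T\nabla w)=0$. For small $\alpha>0$, the pair $(u^0+\alpha^2u^1,\alpha w)$ satisfies \eqref{eq:foppl} with load $\alpha f_0+O(\alpha^3)$, and its tension is uniformly positive. With $f=\alpha\sqrt\eps f_0$ we have $r=O(\eps+\alpha^3\sqrt\eps)$, and the constant in \eqref{eq:final} does not depend on $\alpha$. Thus
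$$\Big\|\frac{\cV_\perp}{\alpha\sqrt\eps}-w\Big\|^2_{H^1(\omega)}\le C\Big(\frac{\cD(0)+\eta+\eps+\nu}{\alpha^2}+\alpha^4\Big).$$
This justifies the classical equation of the vibrating string or membrane on every bounded time interval.
\end{remark}

\section{Asymptotic behavior of an inextensible string.}\label{sec:chain}

We now take $d=1$ and $\gamma=\{0\}$, so that the end $s=L$ is free. A prime denotes $\partial_s$. Let $V$ and $\lambda$ be smooth, put $\tau=V'$, and assume
\begin{equation}\label{eq:chain}
V_{tt}=(\lambda\tau)'+f,\qquad|\tau|=1,\qquad V(t,0)=0,\qquad\lambda(t,L)=0 .
\end{equation}
We say that the chain is \emph{taut} if
\begin{equation}\label{eq:taut}
\lambda\ge0\qquad\text{and}\qquad|\lambda_t|\le C\lambda .
\end{equation}
This holds under the usual stability condition $\lambda\ge c(L-s)$. We refer to \cite{Pre,IT} for the Cauchy problem. An explicit global example, with $f=0$, is $V=s(\cos at,\sin at,0)$ and $\lambda=\frac12a^2(L^2-s^2)$.

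The rotations are now of order one, so \eqref{eq:sizes} fails. We measure the error by
$$\cD_1=\|v_t-V_t\|^2+\|v-V\|^2+\frac1\eps\|D\|^2+\int_\Omega\lambda|v'-\tau|^2,\qquad D=\dist(\nd v,SO(3)).$$

\begin{theorem}\label{thm:C}
Assume \eqref{eq:chain} and \eqref{eq:taut}. Let
$$\rho=\eps+\frac{\delta^2}\eps\quad\text{if the rod is pinned at }s=0,\qquad\rho=\eps+\frac\delta\eps\quad\text{if it is clamped there.}$$
If $\rho$ is small enough, every motion satisfies, for a.e.\ $t\in(0,T)$,
$$\cD_1(t)\le C\big(\cD_1(0)+\rho+\nu\big).$$
\end{theorem}

Lemma \ref{lem:data} gives initial data with $\cD_1(0)\le C\rho$. Note that $\delta\le\rho$ in both cases.

\begin{proof}
We use Lemma \ref{lem:rel} with $N=\lambda\tau$, $r=0$ and $h=0$. This choice of $h$ is allowed because $\tau\cdot\tau_t=0$.

\medskip\noindent{\it Step 1. The elementary velocity.}
The matrix $A=\tau_t\otimes\tau-\tau\otimes\tau_t$ is skew and $A\tau=\tau_t$. We let it rotate both the sections and the centerline of $v$:
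$$\varphi^0=\int_0^sA\cV'\,ds+\delta Az=Av-\int_0^sA'\cV\,ds .$$
The two expressions agree because $\cV(t,0)=0$. Likewise $V_t=AV-\int_0^sA'V$. So
$$\varphi^0-V_t=A(v-V)-\int_0^sA'X\,ds,$$
an expression which contains no derivative of $v$. Hence
\begin{equation}\label{eq:C1}
\|\varphi^0-V_t\|\le C\|v-V\|,\qquad\|\varphi^0_t-V_{tt}\|^2\le C\cD_1 .
\end{equation}
The gradient of $\varphi^0$ is an exact rotation of $F$, up to a bending term:
\begin{equation}\label{eq:C2}
\nd\varphi^0=AF+(\delta A'z\,|\,0).
\end{equation}
We shall use the bounds $|S|\le CD/\eps$, $|F|\le C+D$ and $|z|_B\le C|F|_B$.

\medskip\noindent{\it Step 2. The work of the stress.}
We have $-\tau\cdot X'=\int_B(1-\tau\cdot v')\,dy$. Moreover
\begin{equation}\label{eq:C3}
1-\tau\cdot v'=\tfrac12|v'-\tau|^2+\tfrac12(1-|v'|^2),\qquad\big|1-|v'|^2\big|\le2D+D^2 .
\end{equation}
For every $a>0$,
\begin{equation}\label{eq:C4}
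\int_\Omega(2D+D^2)\le\frac{a+\eps}\eps\|D\|^2+\frac{C\eps}a .
\end{equation}
By \eqref{eq:skew}, $S:AF=0$. Since $z$ has zero mean, \eqref{eq:C2} gives
$$\langle\bS,\nd\varphi^0\rangle=\int_\omega\lambda\tau\cdot A\cV'=-\int_\omega\lambda\tau_t\cdot X' .$$
This cancels the term $\lambda\tau_t$ in $N_t$, and we are left with
$$\mathcal W(\varphi^0)=\delta\langle Se_1,A'z\rangle+\int_\Omega\lambda_t(1-\tau\cdot v').$$
The first term is at most $C\delta\eps^{-1}\|D\|(1+\|D\|)\le C(\cD_1+\delta^2/\eps)$. By \eqref{eq:taut}, \eqref{eq:C3} and \eqref{eq:C4}, the second is at most $C(\cD_1+\eps)$. Thus
$$|\mathcal W(\varphi^0)|\le C(\cD_1+\rho).$$

\medskip\noindent{\it Step 3. The boundary condition.}
If the rod is pinned, $\varphi=\varphi^0$ is a test field. If it is clamped, we take $\varphi=\theta\varphi^0$ with $\theta=\min(1,s/\delta)$.

In the clamped case let $\|\cdot\|_*$ be the $L^2$ norm on $(0,\delta)\times B$. We have $\|F\|_*\le C\delta^{1/2}+\|D\|$. Since $v=\delta y$ at $s=0$, the Poincar\'e inequality gives
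$$\|\varphi^0\|_*\le C\|v\|_*\le C\delta\big(\delta^{1/2}+\|D\|\big).$$
Together with \eqref{eq:C2}, this yields
$$\|\nd(\varphi-\varphi^0)\|\le C\big(\delta^{1/2}+\|D\|\big),\qquad\|S-\bS\|_*\le C\big(\delta^{1/2}+\eps^{-1}\|D\|\big).$$
The product of these two bounds is at most $C(\cD_1+\delta/\eps)$. The cutoff changes \eqref{eq:C1} only by terms of order $\delta^{1/2}$, because $V_t$ and $V_{tt}$ are bounded.

In both cases, therefore,
\begin{gather*}
|\mathcal W(\varphi)|+\|\varphi_t-V_{tt}\|^2\le C(\cD_1+\rho),\\
\|\varphi-V_t\|^2\le C\big(\|v-V\|^2+\rho\big),\qquad\|\nd\varphi\|^2\le C(1+\cD_1).
\end{gather*}

\medskip\noindent{\it Step 4. Conclusion.}
Here
$$\cE=\frac12\|v_t-\varphi\|^2+\frac1\eps\int_\Omega W(F)+\int_\Omega\lambda(1-\tau\cdot v').$$
Use \eqref{eq:C3} and \eqref{eq:C4}, with $a$ and $\eps$ small. We get
$$\cE\le C(\cD_1+\rho),\qquad c\,\cD_1\le\cE+C\big(\|v-V\|^2+\rho\big).$$
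Also $\|v-V\|^2(t)\le C(\cD_1(0)+\int_0^t\cD_1)$. So \eqref{eq:rel} and Step 3 give
$$\cD_1(t)\le C\Big(\cD_1(0)+\rho+\nu+\int_0^t\cD_1\Big),$$
and Gronwall's lemma ends the proof.
\end{proof}

\section{Membranes whose energy is singular in compression.}\label{sec:phys}

Assumption \eqref{W2} excludes energies that blow up as $\det F\to0$. In this section we remove it for $d=2$ and $\eps=1$, with the plate clamped on $\partial\omega$. We keep \eqref{W1}. We assume that $W=+\infty$ if $\det F\le0$, and that on $\{\det F>0\}$ the energy is $C^1$ and satisfies Ball's condition \cite{Ball}
\begin{equation}\label{W3}
|DW(F)F^T|\le C\big(1+W(F)\big).
\end{equation}
An example is $W(F)=\frac12(|F|^2-3)-\log\det F+(\det F-1)^2$.

The stress $S$ need not be integrable now, so we use the balance of momentum in spatial form. We keep Definition \ref{def:motion}, with $\mathcal K(0)<\infty$, but we require \eqref{eq:mom} only for $\varphi=\psi(t,v)$. Here $\psi\in C^1_c([0,T]\times\R^3;\R^3)$ vanishes on the image of the clamped boundary. For these fields $S:\nd\varphi=SF^T:\nabla\psi(t,v)$ is integrable, and Lemma \ref{lem:rel} holds with the same proof. Classical solutions are motions in this sense. We do not prove an existence result for these energies.

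\begin{theorem}\label{thm:D}
Let $V$ be smooth and independent of $t$ on $\partial\omega$, with $V(t,\cdot)$ injective on $\overline\omega$ for each $t$. Let $\bF=(\nabla V|b)$ be smooth, with $\det\bF>0$ and $W$ smooth near its range. Assume
$$DW(\bF)=(N|0),\qquad V_{tt}=\dv N+f,\qquad H(F)\ge c|F-\bF|^2\ \text{ for all }F.$$
Let $\cD_2=\|v_t-V_t\|^2+\int_\Omega H(\nd v)$. If $\delta$ is small enough, every motion satisfies, for a.e.\ $t\in(0,T)$,
$$\cD_2(t)\le C\big(\cD_2(0)+\delta+\nu\big).$$
\end{theorem}

By Lemma \ref{lem:coer}, the assumption on $H$ holds for taut membranes with moderate strains.

\begin{proof}
{\it Step 1. An elementary velocity in space.}
The map $(t,s,y)\mapsto(t,V+yb)$, with $y$ a scalar, is an embedding for small $|y|$. Extend $V$ and $b$ slightly beyond $[0,T]\times\overline\omega$ and use a cutoff. We obtain a smooth, compactly supported field $\psi^0$ such that $\psi^0(t,V+yb)=V_t+yb_t$ for small $|y|$. At the point $(t,V(t,s))$ it satisfies
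\begin{equation}\label{eq:psi}
\psi^0=V_t,\qquad\nabla\psi^0\,\bF=\bF_t,\qquad\psi^0_t+\nabla\psi^0\,\psi^0=V_{tt}.
\end{equation}
The curve $\Gamma=V(t,\partial\omega)$ is fixed, and $\psi^0$ and $\psi^0_t$ vanish on it. Let $\chi$ be a smooth cutoff equal to $0$ within distance $\delta$ of $\Gamma$ and to $1$ beyond distance $2\delta$, with $|\nabla\chi|\le C/\delta$.

Put $\psi=\chi\psi^0$ and $\varphi=\psi(t,v)$. Then $\nabla\psi$ is bounded. The fields $\psi$ and $\psi_t+\nabla\psi\,\psi$ differ by $O(\delta)$ from the same expressions in $\psi^0$. We have
$$\varphi_t=(\psi_t+\nabla\psi\,\psi)(t,v)+\nabla\psi(t,v)(v_t-\varphi),$$
so \eqref{eq:psi} gives
\begin{equation}\label{eq:D1}
|\varphi-V_t|\le C\big(|v-V|+\delta\big),\qquad|\varphi_t-V_{tt}|\le C\big(|v-V|+|v_t-\varphi|+\delta\big).
\end{equation}

{\it Step 2. The material near the clamp.}
For a.e.\ $y$, the field $p=v-V-\delta y$ belongs to $H^1_0(\omega;\R^3)$. Let $\varrho(s)=\dist(s,\partial\omega)$. Hardy's inequality gives
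$$\|p/\varrho\|^2\le C\|F-\bF\|^2\le C\int_\Omega H(F).$$
In particular $\|v-V\|^2\le C(\int_\Omega H(F)+\delta^2)$.

Let $\mathcal N\subset\Omega$ be the set where $\dist(v,\Gamma)\le2\delta$. Since $V(t,\cdot)$ is uniformly bi-Lipschitz, $\dist(V,\Gamma)\ge c\varrho$. So at each point of $\mathcal N$ either $\varrho\le C\delta$ or $|p|\ge c\varrho/2$. Hence $|\mathcal N|\le C(\delta+\cD_2)$.

{\it Step 3. The work of the stress.}
The quantity $\mathcal W(\varphi)$ is the integral over $\Omega$ of
$$J=(S-\bS):\nabla\psi(t,v)F-\bS_t:(F-\bF).$$
Fix $\vartheta>0$ such that $W$ is smooth within distance $2\vartheta$ of the range of $\bF$. We distinguish three regions.
\begin{itemize}
\item Where $|F-\bF|\ge\vartheta$, condition \eqref{W3} gives $|J|\le C(1+W(F)+|F|)\le CH(F)$.
\item On the rest of $\mathcal N$ we have $|J|\le C$.
\item Elsewhere, \eqref{eq:psi} gives $\nabla\psi(t,v)F=\bF_t+O(|v-V|+|F-\bF|)$. Since $\bS_t=D^2W(\bF)\bF_t$, Taylor's formula gives $|J|\le C(|F-\bF|^2+|v-V|^2)$.
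\end{itemize}
Thus $|\mathcal W(\varphi)|\le C(\cD_2+\delta)$. Also $\|\nd\varphi\|^2\le C(1+\cD_2)$.

By \eqref{eq:D1} and Step 2, the quantities $\cD_2+\delta$ and $\cE+\delta$ are comparable, where $\cE=\frac12\|v_t-\varphi\|^2+\int_\Omega H(F)$. We conclude by \eqref{eq:rel}, \eqref{eq:D1} and Gronwall's lemma.
\end{proof}

\section{Appendix}

The first lemma is standard; see \cite{FD} for more general results.

\begin{lemma}\label{lem:visc}
Assume \eqref{W2} and $\nu>0$. For all data $(v_0,v_1)$ there is a unique motion on $[0,T]$.
\end{lemma}

\begin{proof}
Given $q\in L^2(0,T;\cH)$, set $v=v_0+\int_0^tq$. Let $\tilde q$ solve the linear parabolic problem
$$\langle\tilde q_t,\varphi\rangle+\nu\langle\nd\tilde q,\nd\varphi\rangle=\langle f,\varphi\rangle-\frac1\eps\langle DW(\nd v),\nd\varphi\rangle\quad\text{for all }\varphi\in\cH,\qquad\tilde q(0)=v_1 .$$
For two choices of $q$, the energy estimate gives
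$$\|\nd(\tilde q_1-\tilde q_2)\|_{L^2((0,t)\times\Omega)}\le\frac{Ct}{\eps\nu}\|\nd(q_1-q_2)\|_{L^2((0,t)\times\Omega)} .$$
So $q\mapsto\tilde q$ is a contraction on intervals whose length does not depend on the data. This gives a unique global solution, with $v_t\in L^2(0,T;\cH)\cap H^1(0,T;\cH')$. It satisfies \eqref{eq:mom}, and testing with $v_t$ gives \eqref{eq:en} with equality.
\end{proof}

\begin{lemma}\label{lem:data}
Take $v_1=V_t(0)$. There is an admissible $v_0$ with $\cD(0)\le C\eta$ in Theorems \ref{thm:A} and \ref{thm:B}, and with $\cD_1(0)\le C\rho$ in Theorem \ref{thm:C}. In Theorem \ref{thm:D} there is one with $\cD_2(0)\le C\delta$, provided that $\det(\nabla V|e_3)>0$ on $\partial\omega$ at $t=0$.
\end{lemma}

\begin{proof}
All fields are taken at $t=0$. For Theorem \ref{thm:A}, let $\theta$ be the cutoff of Section \ref{sec:ext} and set
\begin{equation}\label{eq:v0}
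v_0=V+\delta\big(y+\theta(\bF y-y)\big).
\end{equation}
Then $\nd v_0$ is bounded, and it equals $\bF+O(\delta)$ outside a layer of measure $O(\delta)$.

For Theorem \ref{thm:D} we use \eqref{eq:v0} with a layer of width $k\delta$. In the layer,
$$\nd v_0=\big(\nabla V\,|\,(1-\theta)e_3+\theta b\big)+O(1/k+\delta).$$
Its determinant is bounded below by a positive constant if $k$ is large and $\delta$ is small.

For Theorem \ref{thm:B}, let $A^0=\sqrt\eps\,(w\otimes\nabla\theta-\nabla\theta\otimes w)$, and add $-(1-\theta)\sqrt\eps\,w+\delta A^0y$ to \eqref{eq:v0}. Outside the layer, $\nd v_0=\bF+O(\eps\eta)$, so $m(\nd v_0)\le C\eta^2$. In the layer $w=O(\eta)$, and
$$\nd v_0=I+\theta(\bF-I)+A^0+O(\eps).$$
Up to $O(\eps)$, this matrix is the sum of $I$ and a skew matrix of size $O(\sqrt\eps)$. It is therefore within $C\eps$ of $SO(3)\bF$ and within $C\sqrt\eps$ of $\bF$. So $m(\nd v_0)\le C$ in the layer, whose measure is $O(\eta)$.

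For Theorem \ref{thm:C}, choose a smooth rotation field $R(s)$ with $Re_1=\tau$, and use \eqref{eq:v0} with $R$ in place of $\bF$. Take $\theta=1$ if the rod is pinned, and $\theta=\min(1,s/\delta)$ if it is clamped. Then $\nd v_0$ is bounded, and it equals $R+O(\delta)$ where $\theta=1$.
\end{proof}

\end{document}
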